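\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title[The Katznelson-Tzafriri theorem for Ces\`aro means]{A short proof of the Katznelson-Tzafriri theorem for Ces\`aro bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Abadias's Katznelson-Tzafriri theorem for Ces\`aro bounded operators of any order $\alpha>0$. It rests on the fact that the Ces\`aro means of such an operator form an orbit of the operator, up to an error which tends to zero. The proof also shows that spectral synthesis is needed only in the ordinary Wiener algebra, rather than in the fractional one. We then deduce ergodic results on the Ces\`aro means and the powers of the operator.
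\end{abstract}

\maketitle

\section{Introduction}

Let $\T$ be the unit circle, and let $A(\T)$ be the Wiener algebra of functions $\ff(z)=\sum_{n\in\Z}\widehat{\ff}(n)z^n$ on $\T$ with $\|\ff\|_{A(\T)}:=\sum_{n\in\Z}|\widehat{\ff}(n)|<\infty$. Those with $\widehat{\ff}(n)=0$ for $n<0$ form the subalgebra $A_+(\T)$. An element of a normed algebra of functions on $\T$ is \emph{of spectral synthesis} in that algebra with respect to a closed set $E\subseteq\T$ if it is a norm limit of elements each of which vanishes on a neighborhood of $E$.

Let $T$ belong to the algebra $\mathcal B(X)$ of bounded operators on a complex Banach space $X$. Katznelson and Tzafriri showed that if $\sup_{n\ge0}\|T^n\|<\infty$, then $\|T^n\ff(T)\|\to0$ for every $\ff\in A_+(\T)$ of spectral synthesis in $A(\T)$ with respect to $\sigma(T)\cap\T$ (\cite[Theorem 5]{KT}). A short approach through an associated isometry is due to V\~u (\cite{V}). Another, through the Fourier coefficients of the resolvent, was given for semigroups by Chill and Tomilov (\cite{CT}); its discrete form is in \cite[Section 3]{A} and \cite[Section 2.1]{BS}.

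For $\beta\in\R$, the \emph{Ces\`aro kernel} $k^\beta$ is the sequence of Taylor coefficients of $(1-z)^{-\beta}$:
$$k^\beta(0)=1,\qquad k^\beta(n)=\frac{\beta(\beta+1)\cdots(\beta+n-1)}{n!},\quad n\ge1.$$
The \emph{Ces\`aro means} of order $\alpha>0$ of $T$ are
$$M_T^\alpha(n):=m_n^\alpha(T),\qquad\text{where}\quad m_n^\alpha(z):=\frac{1}{k^{\alpha+1}(n)}\sum_{j=0}^nk^\alpha(n-j)z^j,\quad n\ge0,$$
and $T$ is called \emph{$(C,\alpha)$-bounded} when $\sup_n\|M^\alpha_T(n)\|<\infty$. The powers of such an operator may be unbounded, but it has a functional calculus $\ff\mapsto\theta_\alpha(\widehat\ff)$ on a smaller algebra $A_+^\alpha(\T)$ (\cite{ALMV}). Abadias constructed the corresponding two-sided algebra $A^\alpha(\T)$ and proved in \cite[Theorem 3.4]{A} that
\begin{equation}\label{goal}
\lim_{n\to\infty}\|M_T^\alpha(n)\theta_\alpha(\widehat\ff)\|=0
\end{equation}
whenever $T$ is $(C,\alpha)$-bounded and $\ff\in A^\alpha_+(\T)$ is of spectral synthesis in $A^\alpha(\T)$ with respect to $\sigma(T)\cap\T$. This is the discrete counterpart of a theorem of Gal\'e, Mart\'inez and Miana on integrated semigroups (\cite{GMM}).

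The proof in \cite{A}, which is the only one we know of, treats the product in \eqref{goal} as the image of a convolution under $\theta_\alpha$. It uses the multiplicativity of $\theta_\alpha$, the algebra structure of $A^\alpha(\T)$, formulas for fractional differences of convolutions, five separate kernel estimates, and the computation of a Fourier series by Abel summation. The proof given here needs none of these. It uses instead the elementary fact that
\begin{equation}\label{orbit}
\lim_{n\to\infty}\|M_T^\alpha(n+1)-TM_T^\alpha(n)\|=0,
\end{equation}
from which \eqref{goal} follows by two applications of dominated convergence.

Several ideas come from earlier work. Conditions of the type \eqref{orbit} define the regular operator means of Aleman and Suciu (\cite{AS}), whose examples include Ces\`aro means of integer order. Minh studied bounded sequences with $x(n+1)-Tx(n)\to0$. He showed that their spectrum modulo null sequences lies in $\sigma(T)\cap\T$, and that $x(n+1)-x(n)\to0$ if $\sigma(T)\cap\T\subseteq\{1\}$ (\cite[Lemma 2.5 and Theorem 2.1]{M}). Step 2 of our proof is a version of this spectral inclusion, proved directly by local inversion, as in Wiener's Tauberian theory. The sums $L_n$ used below occur, with powers in place of means, in the Fourier-analytic proof cited above. What we add is the observation that \eqref{orbit} turns multiplication by $\theta_\alpha(\widehat\ff)$ asymptotically into an ordinary convolution, so that no estimate of products in the fractional algebra is required.

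The paper is organized as follows. In Section 2 we recall the definitions of $A^\alpha(\T)$ and $\theta_\alpha$, and we expand the functions of $A^\alpha_+(\T)$ in the polynomials $m^\alpha_n$ (Lemma \ref{expansion}). In Section 3 we prove \eqref{goal}, assuming only spectral synthesis in $A(\T)$ (Theorem \ref{main}). Section 4 treats the case $\sigma(T)\cap\T\subseteq\{1\}$ (Theorem \ref{ergodic}).

\medskip
\noindent\textbf{Notation.} We put $\N_0=\{0,1,2,\dots\}$, and $c_0(\N_0)$ is the space of complex null sequences with the supremum norm. Convolution of sequences is denoted by $*$, and $\delta_{n,r}$ is the Kronecker delta. A continuous function $H$ on $\T$, with scalar or operator values, has Fourier coefficients $\widehat H(j)=\frac1{2\pi}\int_0^{2\pi}H(e^{it})e^{-ijt}\,dt$. Limits of operators are always taken in the operator norm.

\section{Weyl differences and fractional Wiener algebras}

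The generating function gives $k^\beta*k^\gamma=k^{\beta+\gamma}$ for $\beta,\gamma\in\R$. For $\alpha>0$, the kernel $k^\alpha$ is positive and $k^{\alpha+1}(n)=\sum_{j=0}^nk^\alpha(j)$. Hence $k^{\alpha+1}$ is increasing and
$$\|m_n^\alpha\|_{A(\T)}=1,\qquad n\in\N_0.$$
We also have $k^\beta(n)=O(n^{\beta-1})$ for each $\beta\in\R$ (\cite[Vol.~I, p.~77]{Z}), so $k^{-\alpha}$ is absolutely summable.

\begin{definition}[\cite{A,ALMV}]
Let $\alpha>0$. The \emph{Weyl differences} of a bounded sequence $a$ are
$$W_\pm^\alpha a(n):=\sum_{j=0}^\infty k^{-\alpha}(j)\,a(n\pm j).$$
The space $A^\alpha(\T)$ consists of the continuous functions $\ff$ on $\T$ for which
$$\|\ff\|_{A^\alpha(\T)}:=\sum_{r=0}^\infty k^{\alpha+1}(r)|W_+^\alpha\widehat\ff(r)|+\sum_{r=1}^\infty k^{\alpha+1}(r)|W_-^\alpha\widehat\ff(-r)|<\infty,$$
and $A^\alpha_+(\T)$ is the subspace on which $\widehat\ff(n)=0$ for $n<0$. If $T$ is $(C,\alpha)$-bounded and $\ff\in A_+^\alpha(\T)$, then
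\begin{equation}\label{theta}
\theta_\alpha(\widehat\ff):=\sum_{r=0}^\infty c(r)M_T^\alpha(r),\qquad\text{where}\quad c(r):=k^{\alpha+1}(r)W_+^\alpha\widehat\ff(r).
\end{equation}
This series converges absolutely, because $\sum_r|c(r)|\le\|\ff\|_{A^\alpha(\T)}$.
\end{definition}

In \cite{A} the Weyl differences are formed in two stages, first with the kernel $k^{p-\alpha}$ and then with $k^{-p}$, where $p=[\alpha]+1$. The result is the same, since $k^{-p}$ has finite support and $k^{-p}*k^{p-\alpha}=k^{-\alpha}$.

All we need about these objects is that \eqref{theta}, with $z$ in place of $T$, gives back $\ff$. This is the usual inversion formula for Weyl differences (compare \cite[Section 2]{ALMV}), and we include its proof.

\begin{lemma}\label{expansion}
Let $\alpha>0$ and $a\in c_0(\N_0)$, and suppose that the sequence $c(r):=k^{\alpha+1}(r)W_+^\alpha a(r)$ is absolutely summable. Then
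$$\sum_{j=0}^\infty a(j)z^j=\sum_{r=0}^\infty c(r)m_r^\alpha(z)\quad\text{in }A(\T),\qquad\text{and}\qquad\sum_{j=0}^\infty|a(j)|\le\sum_{r=0}^\infty|c(r)|.$$
\end{lemma}

\begin{proof}
The series $\sum_rc(r)m_r^\alpha$ converges in $A_+(\T)$ to a function of norm at most $\sum_r|c(r)|$. Let $b$ be its sequence of coefficients; we must show that $a=b$. The identity $k^{-\alpha}*k^\alpha=k^0$ says that $W_+^\alpha\widehat{m_r^\alpha}(n)=\delta_{n,r}/k^{\alpha+1}(r)$ for $n,r\in\N_0$. Therefore $W_+^\alpha b=W_+^\alpha a$, and for an integer $p>\alpha$ we obtain
$$(W_+^1)^p(a-b)=W_+^{p-\alpha}W_+^\alpha(a-b)=0.$$
The operator $W_+^1u(n)=u(n)-u(n+1)$ maps $c_0(\N_0)$ injectively into itself, so $a=b$.
\end{proof}

Given $\fg\in A^\alpha(\T)$, apply the lemma to the null sequences $(\widehat\fg(n))_{n\ge0}$ and $(\widehat\fg(-n-1))_{n\ge0}$. Since $k^{\alpha+1}$ is increasing, this yields
\begin{equation}\label{embedding}
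\|\fg\|_{A(\T)}\le\|\fg\|_{A^\alpha(\T)}.
\end{equation}

\section{The Katznelson-Tzafriri theorem for Ces\`aro means}

\begin{theorem}\label{main}
Let $\alpha>0$, let $T\in\mathcal B(X)$ be $(C,\alpha)$-bounded, and put $E=\sigma(T)\cap\T$. If $\ff\in A_+^\alpha(\T)$ is of spectral synthesis in $A(\T)$ with respect to $E$, then
$$\lim_{n\to\infty}\|M_T^\alpha(n)\theta_\alpha(\widehat\ff)\|=0.$$
In particular, this holds if $\ff$ is of spectral synthesis in $A^\alpha(\T)$ with respect to $E$.
\end{theorem}

\begin{proof}
The last assertion follows from the first by \eqref{embedding}. Write $M_n=M_T^\alpha(n)$ for $n\ge0$ and $M_n=0$ for $n<0$, and let $C=\sup_n\|M_n\|$. By the definition of the means,
$$k^{\alpha+1}(n+1)M_{n+1}=k^{\alpha+1}(n)TM_n+k^\alpha(n+1)I,\qquad n\ge0.$$
Dividing by $k^{\alpha+1}(n+1)$, we find that the bounded sequence $D_n:=M_{n+1}-TM_n$, $n\in\Z$, satisfies
\begin{equation}\label{defect}
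D_n=\frac{\alpha}{n+\alpha+1}(I-TM_n),\qquad n\ge0.
\end{equation}
Thus $D_n\to0$ as $n\to\infty$. Define linear maps $L_n:A(\T)\to\mathcal B(X)$, of norm at most $C$, by
$$L_n(\fg):=\sum_{j\in\Z}\widehat\fg(j)M_{n+j}.$$
The theorem follows from the next two steps.

\medskip
\noindent\emph{Step 1: $L_n(\ff)-M_n\theta_\alpha(\widehat\ff)\to0$ for every $\ff\in A_+^\alpha(\T)$.}

For each fixed $j\ge0$,
$$L_n(z^j)-M_nT^j=M_{n+j}-T^jM_n=\sum_{i=0}^{j-1}T^{j-1-i}D_{n+i}\longrightarrow0.$$
By linearity, $L_n(m_r^\alpha)-M_nM_r\to0$ for each fixed $r\ge0$, and these operators have norm at most $C+C^2$. Lemma \ref{expansion}, \eqref{theta} and dominated convergence now give
$$L_n(\ff)-M_n\theta_\alpha(\widehat\ff)=\sum_{r=0}^\infty c(r)\bigl(L_n(m_r^\alpha)-M_nM_r\bigr)\longrightarrow0.$$

\medskip
\noindent\emph{Step 2: $L_n(\fg)\to0$ for every $\fg$ of spectral synthesis in $A(\T)$ with respect to $E$.}

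Since $\|L_n\|\le C$, we may assume that $\fg$ vanishes on a neighborhood of $E$. Choose $\psi\in C^\infty(\T)$ which is $0$ near $E$ and $1$ on the support of $\fg$. The function $R(z):=\psi(z)(z-T)^{-1}$, taken to be $0$ on $E$, is smooth on $\T$, so two integrations by parts give $\|\widehat R(j)\|=O(j^{-2})$. Hence $H:=\fg R$ has absolutely summable Fourier coefficients $\widehat H=\widehat\fg*\widehat R$. Moreover $\fg(z)I=H(z)(z-T)$ on $\T$, that is,
$$\widehat\fg(j)I=\widehat H(j-1)-\widehat H(j)T,\qquad j\in\Z.$$
Shifting an index and using dominated convergence again, we conclude that
\begin{equation}\label{parts}
L_n(\fg)=\sum_{j\in\Z}\bigl(\widehat H(j-1)-\widehat H(j)T\bigr)M_{n+j}=\sum_{j\in\Z}\widehat H(j)D_{n+j}\longrightarrow0.
\end{equation}
This completes the proof.
\end{proof}

\begin{remark}\label{weaker}
Countable closed sets are sets of spectral synthesis for $A(\T)$: a function in $A(\T)$ which vanishes on such a set is of spectral synthesis with respect to it (see \cite[Chapter VIII]{K} and \cite[Section 2.1]{BS}). So when $\sigma(T)\cap\T$ is countable, \eqref{goal} holds for every $\ff\in A_+^\alpha(\T)$ which vanishes there.

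Such a function need not satisfy the hypothesis of \cite{A}. Take $\alpha=1$, $E=\{-1\}$ and $\ff(z)=1+z$. The polynomials
$$m_r^1(z)=\frac{1-z^{r+1}}{(r+1)(1-z)}$$
and their derivatives are bounded, uniformly in $r$, on the left half of $\T$. By Lemma \ref{expansion}, applied as in the proof of \eqref{embedding}, differentiation along $\T$ at $-1$ is therefore a bounded functional on $A^1(\T)$. It annihilates every function which vanishes near $-1$, but it does not annihilate $\ff$. Hence $\ff$ is not of spectral synthesis in $A^1(\T)$ with respect to $E$.
\end{remark}

\begin{remark}
For a power-bounded operator, Step 2 applies equally with $M_n=T^n$ for $n\ge0$. Then $D_{-1}=I$ and all other $D_n$ vanish, so \eqref{parts} reduces to $L_n(\fg)=\widehat H(-n-1)$. This is the identity behind the Fourier-analytic proof of the classical theorem in \cite[Section 3]{A} and \cite[Section 2.1]{BS}.
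\end{remark}

\section{Ergodic consequences}

For integer orders, differences of consecutive means and growth of powers were studied by Suciu and Zem\'anek (\cite{SZ}). In \cite[Section 4]{A}, the first conclusion below is proved for $\alpha>0$ and the second for $\alpha\ge1$. In view of \eqref{defect}, the first is also a case of \cite[Theorem 2.1]{M}. The following argument gives both for all orders at once.

\begin{theorem}\label{ergodic}
Let $\alpha>0$, and suppose that $T\in\mathcal B(X)$ is $(C,\alpha)$-bounded with $\sigma(T)\cap\T\subseteq\{1\}$. Then, as $n\to\infty$,
$$\|M_T^\alpha(n+1)-M_T^\alpha(n)\|\to0\qquad\text{and}\qquad\|T^n\|=o(n^\alpha).$$
\end{theorem}

\begin{proof}
We keep the notation of the previous proof. By Remark \ref{weaker}, the function $z-1$ is of spectral synthesis in $A(\T)$ with respect to $\{1\}$. Step 2 then gives $M_{n+1}-M_n=L_n(z-1)\to0$.

Put $k^{\alpha+1}(n)=0$ for $n<0$. From $k^{-\alpha}*k^\alpha=k^0$ we get $T^n=\sum_{j\ge0}k^{-\alpha}(j)k^{\alpha+1}(n-j)M_{n-j}$. Also $\sum_{j\ge0}k^{-\alpha}(j)=0$, as one sees by letting $z\to1^-$ in $(1-z)^\alpha$. Consequently
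$$\frac{T^n}{k^{\alpha+1}(n)}=\sum_{j=0}^\infty k^{-\alpha}(j)\left(\frac{k^{\alpha+1}(n-j)}{k^{\alpha+1}(n)}M_{n-j}-M_n\right).$$
The operator in parentheses has norm at most $2C$. For each fixed $j$ it tends to $0$, by the first conclusion and because $k^{\alpha+1}(n-j)/k^{\alpha+1}(n)\to1$. The sum therefore tends to $0$ by dominated convergence, and $k^{\alpha+1}(n)=O(n^\alpha)$ gives the second conclusion.
\end{proof}

\end{document}
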